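\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\bigskip\noindent\emph{#1}}

\begin{document}

\title{The Erd\H{o}s--Ko--Rado threshold for random hypergraphs of linear uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

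\begin{abstract}
Let $\mathcal{H}_k(n,p)$ be the binomial random $k$-graph on $n$ points. Hamm and Kahn proved that if $n=2k+1$ and $p$ is close enough to $1$, then with high probability every largest intersecting subfamily of $\mathcal{H}_k(n,p)$ is a star. They predicted that the threshold is $3/4$, and that it drops to about $1/k$ when $n=2k+2$. We prove both predictions. More generally, for all $n>2k$ with $n=O(k)$, we find the sharp threshold for this property and its limiting probability throughout the critical window.
\end{abstract}

\section{Introduction}

Many classical extremal theorems remain true when the ambient structure is replaced by a random part of it. For approximate statements of this kind there is now a general theory \cite{CG,Schacht,BMS,ST}. Exact statements, which identify the extremal examples, still tend to require individual treatment. The subject of this paper is the exact random version of the Erd\H{o}s--Ko--Rado Theorem \cite{EKR}, first studied by Balogh, Bohman and Mubayi \cite{BBM}.

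Let $n>2k$ and $\K=\binom{[n]}{k}$. For $\mathcal{H}\sub\K$ and $x\in[n]$, the \emph{star} $\mathcal{H}_x$ consists of the members of $\mathcal{H}$ containing $x$. A \emph{clique} is a family of pairwise intersecting sets. As in \cite{BBM}, $\mathcal{H}$ satisfies \emph{EKR} if all its largest cliques are stars, and \emph{weak EKR} if at least one of them is. We write $\X=\mathcal{H}_k(n,p)$ for the family obtained by keeping each member of $\K$ independently with probability $p$, and ``w.h.p.'' for ``with probability tending to $1$ as $k\to\infty$.''

\begin{question}
For which $n$, $k$ and $p$ does $\X$ satisfy EKR w.h.p.?
\end{question}

For the largest possible $k$, that is, for $n=2k+1$, Hamm and Kahn \cite{HK2} showed that $p>1-\eps$ suffices for some small fixed $\eps>0$. They expected that EKR in fact becomes likely once stars are likely to be maximal cliques, which happens near $p=3/4$. For $n=2k+2$ they expected it to persist down to $p$ of order $1/k$.

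We answer the question whenever $k$ is linear in $n$. A $k$-set that avoids $x$ is disjoint from exactly
\[
D=\binom{n-k-1}{k-1}
\]
members of $\K_x$. For $i\in\{0,1\}$, let $Y_i(x)$ be the number of members of $\X\sm\K_x$ that are disjoint from at most $i$ members of $\X_x$, and put $\lambda_i=\EE Y_i(x)$. Thus
\[
\lambda_0=\binom{n-1}{k}p(1-p)^D,\qquad
\lambda_1=\binom{n-1}{k}p(1-p)^{D-1}(1-p+pD).
\]
A set counted by $Y_0(x)$ can be added to the star at $x$, and one counted by $Y_1(x)$ can be inserted at the cost of at most one deletion. Our main result says that these moves, applied to the largest star, are the only obstructions.

\begin{thm}\label{MT}
Suppose $2k<n=O(k)$ and $p\binom nk\ge n^{12}$. Then
\[
\PP(\X\text{ satisfies EKR})=e^{-\lambda_1}+o(1),\qquad
\PP(\X\text{ satisfies weak EKR})=e^{-\lambda_0}+o(1).
\]
Moreover, w.h.p.\ weak EKR holds if and only if some largest star is a maximal clique.
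\end{thm}

\noindent
(Some lower bound on $p$ is needed, since the empty family satisfies EKR. We have not optimized it.) For $n=2k+1$ the theorem reads as follows.

\begin{cor}\label{C1}
Let $n=2k+1$. For fixed $p>0$, w.h.p.\ EKR holds if $p>3/4$ and fails if $p\le 3/4$. For fixed real $c$ and $p=\frac34+\frac{\log k+c}{8k}$,
\[
\PP(\X\text{ satisfies EKR})\to\exp\Big[-\frac{9}{4\sqrt\pi}\,e^{-c/2}\Big].
\]
At $p=3/4$, weak EKR holds w.h.p.
\end{cor}

\begin{cor}\label{C2}
Let $2k+2\le n=O(k)$ and $p_0=D^{-1}\log\big(\binom{n-1}{k}/D\big)$, and fix $\eps>0$. Then w.h.p.\ EKR holds if $p\ge(1+\eps)p_0$, while weak EKR fails if $n^{12}/\binom nk\le p\le(1-\eps)p_0$. In particular, for $n=2k+2$ there is a sharp threshold at $(4\log 2)/k$.
\end{cor}

\noindent
The corollaries also give a complete positive answer to Question 1.4 of \cite{BBM}, the question behind \cite{HK2}, which asks whether EKR holds w.h.p.\ for $p=.99$ and $n/2-\sqrt n<k<n/2$.

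\medskip
Precise results were previously available for much smaller $k$, namely up to about $\frac12\sqrt{n\log n}$ \cite{BBM,HK1}. For $k\le n/4$, Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} proved EKR under a lower bound on $p$ which, for linear $k$, exceeds $p_0$ by an exponential factor. Gauy, H\`an and Oliveira \cite{GHO} found the asymptotic size of a largest clique, and proved stability when $k/n$ is bounded away from $0$ and $1/2$; we use both results. The range between that of \cite{HK1} and linear $k$ is not treated here.

Closest to Corollary~\ref{C1} is the theorem of Balogh and Krueger \cite{BK} that $3/4$ is the threshold for the random version of Sperner's Theorem (see also \cite{Y1} for recent work on that problem). They refine the container argument of \cite{HK2}, and point out that their method does not apply to the unbalanced bigraph that arises for EKR. A different random model, in which one samples the edges of the Kneser graph rather than its vertices, is well understood \cite{BNR,DT,DK,BKL,Y2}.

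From \cite{HK2} we take the reduction to a Hall-type condition between a star and its complement. We also take the principle, credited there to Sapozhenko, that the many sets to be checked should be approximated by few. Our approximations, however, are polynomials of low degree, and no containers are constructed. The use of eigenvalues for EKR goes back to Lov\'asz \cite{Lovasz}, and their combination with Boolean analysis to Friedgut \cite{Friedgut}; see also \cite{DT,DK}.

\medskip
Section~\ref{Prelim} collects notation and background. Section~\ref{Setting} states a structure theorem for largest cliques and reduces it to two expansion lemmas. These are proved in Section~\ref{Main}, which contains the new ideas. Section~\ref{Window} deduces Theorem~\ref{MT} and its corollaries by a moment calculation.

\section{Preliminaries}\label{Prelim}

\emph{Usage}

Throughout, $2k<n=O(k)$ and $k$ is large. Logarithms are natural, $(a)_j=a(a-1)\cdots(a-j+1)$, and
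\[
m=n-1,\qquad r=n-2k,\qquad \gamma=r/k,\qquad \kappa=(n-k)/k=1+\gamma=O(1).
\]
We pass to subsequences freely. In particular we may assume that $r=o(k)$ or $r=\Omega(k)$.

Given $x\in[n]$, put $U=\K\sm\K_x$ and $W=\K_x$, and let $\Sigma$ be the bigraph with \emph{sides} $U$ and $W$ in which disjoint sets are adjacent. We write $N(v)$ and $d(v)$ for neighborhood and degree in $\Sigma$, and $d(v,v')=|N(v)\cap N(v')|$. A subscript $\X$ means that only neighbors in $\X$ are counted; for example $N_\X(A)=\X\cap\bigcup_{u\in A}N(u)$. The degrees in $\Sigma$ are $D$ on $U$ and $\kappa D$ on $W$, and $|U|=\kappa|W|$. From $D=\binom{k-1+r}{r}$ and $|W|/D\ge(m/(m-k))^{k-1}$ we get
\begin{equation}\label{sizes}
D\ge\max\{k,2^{\min\{r,k-1\}}\},\qquad |U|/D=e^{\Theta(k)},\qquad |\K|=e^{O(k)}.
\end{equation}

A uniformly random neighbor of $v$ misses a uniformly random $r$-subset of the at least $k+r-1$ points outside $v\cup\{x\}$. So for $v,v'$ on the same side,
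\begin{equation}\label{codeg}
d(v,v')\le\theta^{|v'\sm v|}d(v),\qquad\text{where }\theta=\frac{r}{k+r-1}=1-\Omega(1).
\end{equation}
It follows that for each $v$,
\begin{equation}\label{few}
|\{v':d(v,v')>k^{-3}d(v)\}|\le e^{O(\log^2k)}.
\end{equation}

\head{Large deviations}

For a binomial variable $\eta$ with mean $\mu$, and $s>0$, $0<\eps\le1$, we use the Chernoff bounds (see \cite[Chapter 2]{JLR})
\[
\PP(\eta\le\mu-s)\le e^{-s^2/(2\mu)},\quad
\PP(|\eta-\mu|\ge\eps\mu)\le2e^{-\eps^2\mu/3},\quad
\PP(\eta\ge s)\le(e\mu/s)^s.
\]
We also use the bounded differences inequality \cite{McD}: if a function of $M$ independent variables changes by at most $b$ when one variable is changed, then it deviates from its mean by more than $s$ with probability at most $2\exp[-2s^2/(Mb^2)]$.

\head{Eigenvalues}

For real functions on $\K$ put
\[
\ip fg=\frac1{|U|}\sum_{u\in U}f(u)g(u)+\frac1{|W|}\sum_{v\in W}f(v)g(v),\qquad \|f\|^2=\ip ff .
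\]
Let $Pf(v)$ be the average of $f$ over $N(v)$. The operator $P$ is self-adjoint. Let $F_j$ be the space of functions whose restriction to each side is a polynomial of degree at most $j$ in the variables $\one_{\{y\in v\}}$, $y\ne x$. (The two polynomials need not be related.) Let $\Pi_j$ be the orthogonal projection on $F_j$, and let $V_j$ be the orthogonal complement of $F_{j-1}$ in $F_j$, with $V_0=F_0$. The following facts are standard.

\begin{prop}\label{spec}
The operator $P$ preserves each $V_j$ and has norm at most $\kappa^{-j}$ there. For $j<k$ we have $\dim F_j\le2\binom mj$, and
\[
\|g\|_\infty^2\le\tbinom mj\|g\|^2\quad(g\in F_j),\qquad
\|\Pi_jf\|^2\le\tbinom mj\ip{|f|}{1}^2\quad(\text{all }f).
\]
\end{prop}

\begin{proof}
Let $S$ be a $j$-set avoiding $x$. Then $P$ maps the indicator of $\{v\in W:S\sub v\}$ to $(k-1)_j/(m-k)_j$ times the indicator of $\{u\in U:S\cap u=\emptyset\}$. The same holds with the sides exchanged and the factor $(k)_j/(m-k+1)_j$. Both factors are at most $\kappa^{-j}$. On either side, $\one_{\{S\cap v=\emptyset\}}$ equals $(-1)^j\one_{\{S\sub v\}}$ plus terms of lower degree. So $P$ preserves $F_j$, and $P^2$ acts on $F_j/F_{j-1}$ as the product of the two factors. Self-adjointness gives the first assertion.

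On each side the monomials of degree exactly $j$ span the polynomials of degree at most $j$, which gives the dimension bound. If $(\chi_i)$ is an orthonormal basis for the polynomials on one side, then $\sum_i\chi_i^2$ is constant on that side by symmetry, and so is at most $\binom mj$. Cauchy--Schwarz now bounds $\|g\|_\infty$. The last assertion follows from $\|\Pi_jf\|^2=\ip{f}{\Pi_jf}\le\ip{|f|}1\|\Pi_jf\|_\infty$.
\end{proof}

We encode $\X$ by the functions
\[
w=p^{-1}\one_\X,\qquad \xi=w-1,
\]
and set $\|f\|_w^2=\ip w{f^2}$. For $A\sub\X\cap U$, the \emph{density} of $A$ is
\[
\alpha(A)=\frac{|A|}{p|U|}=\|\one_A\|_w^2 .
\]
Note that if $B\sub\X\cap W$ and $|B|\le|A|$, then $\|\one_B\|_w^2\le\kappa\alpha(A)$.

\head{Stability}

We quote two results, each in the special case we need.

\begin{thm}[{Gauy, H\`an and Oliveira \cite[Theorems 1.2 and 1.3]{GHO}}]\label{TGHO}
If $2k<n=O(k)$ and $pD\to\infty$, then w.h.p.\ the largest cliques of $\X$ have size $(1+o(1))p\binom{n-1}{k-1}$. If also $r=\Omega(k)$, then w.h.p.\ each of them has all but $o(p\binom{n-1}{k-1})$ of its members in one star.
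\end{thm}

\begin{thm}[{Filmus \cite[Theorem 3.1]{Filmus}}]\label{FKN}
Let $1/3\le k/m\le1/2$. If $t:\binom{[m]}k\to\{0,1\}$ has mean square distance at most $\eps$ from a polynomial of degree at most $1$, then it has mean square distance $O(\eps)$ from one of the functions $0$, $1$, $\one_{\{y\in u\}}$, $\one_{\{y\notin u\}}$ $(y\in[m])$.
\end{thm}

\section{Setting up}\label{Setting}

In this section and the next we assume
\begin{equation}\label{hyp}
p\ge1/D\quad\text{and}\quad\lambda_0=O(1).
\end{equation}
Since $(1-p)^D=\lambda_0/(p|U|)$, it follows from \eqref{sizes} that
\begin{equation}\label{pD}
(1-p)^D\le e^{-\Omega(k)}\quad\text{and}\quad pD=\Omega(k).
\end{equation}
(For the second assertion use $1-p\ge e^{-2p}$ if $p\le1/2$, and $D\ge k$ otherwise.) Our goal is the following description of the largest cliques.

\begin{thm}\label{structure}
Under \eqref{hyp}, w.h.p.\ for every largest clique $\I$ of $\X$ there is an $x$ such that every member of $\I\sm\K_x$ is counted by $Y_1(x)$, and $|\I|\le|\X_x|+Y_0(x)$.
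\end{thm}

This rests on two lemmas, in each of which $x$ is fixed. The first says that small sets expand, apart from the effect of vertices of degree $0$ or $1$. For $A\sub\X\cap U$ write $A^0=\{u\in A:d_\X(u)=0\}$.

\begin{lemma}\label{small}
Fix $\eta>0$. With probability $1-o(1/n)$, every $A\sub\X\cap U$ such that
\begin{equation}\label{smallhyp}
\tbinom mj\alpha(A)+\kappa^{-2j-2}\le(1-\eta)/\kappa\quad\text{for some }0\le j<k
\end{equation}
satisfies $|N_\X(A)|\ge|A|-|A^0|$, with strict inequality if some $u\in A$ has $d_\X(u)\ge2$.
\end{lemma}

Large sets need not expand: in $\Sigma$, the neighborhood of $\K_y\sm\K_x$ is $\K_x\sm\K_y$, which has the same size. The second lemma says that, up to density $1/2$, this is essentially the only example.

\begin{lemma}\label{large}
Suppose $r=o(k)$. There is a fixed $\delta>0$ such that the following holds with probability $1-o(1/n)$. If $A\sub\X\cap U$ satisfies
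\[
|N_\X(A)|\le|A|\quad\text{and}\quad e^{-\delta k}\le\alpha(A)\le1/2+o(1),
\]
then $\alpha(A)=1/2+o(1)$, and for some $y\ne x$ the sets $A\cup N_\X(A)$ and $\X\cap(\K_x\triangle\K_y)$ differ in $o(p|U|)$ members.
\end{lemma}

\noindent
(The $o(1)$ in the hypothesis is any prescribed sequence, and the error terms in the conclusion are uniform in $A$.)

\begin{proof}[Proof of Theorem~\ref{structure}]
We may assume the conclusions of Theorem~\ref{TGHO}, and those of the two lemmas for every $x$, with $\eta$ a sufficiently small constant. Let $\I$ be a largest clique, choose $x$ to maximize $|\I_x|$, and put $A=\I\sm\K_x$ and $B=N_\X(A)$. Since $\I$ is disjoint from $B$,
\begin{equation}\label{basic}
|\X_x|\le|\I|\le|\X_x|+|A|-|B|.
\end{equation}

We claim that $A$ satisfies \eqref{smallhyp}. If $r=\Omega(k)$, then $\alpha(A)=o(1)$ by Theorem~\ref{TGHO}, and $\kappa=1+\Omega(1)$, so we may take $j=0$.

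Now let $r=o(k)$. By averaging, $|A|\le(1-k/n)|\I|$, so Theorem~\ref{TGHO} gives $\alpha(A)\le1/2+o(1)$. Also $|B|\le|A|$ by \eqref{basic}. If $\alpha(A)\ge e^{-\delta k}$, then the $y$ supplied by Lemma~\ref{large} satisfies
\[
|\I_y\sm\I_x|=|A\cap\K_y|\ge(1/2-o(1))p|U|,\qquad
|\I_x\sm\I_y|\le|(\X_x\sm\K_y)\sm B|=o(p|U|),
\]
contrary to the choice of $x$. So $\alpha(A)<e^{-\delta k}$. Take $j=\lfloor ck\rfloor$, with $c>0$ fixed and small enough that $\binom mj\le e^{\delta k/2}$. As $\kappa\ge1+1/k$, we have $\kappa^{-2j-1}\le e^{-2c}+o(1)$, and the claim follows.

Lemma~\ref{small} and \eqref{basic} now give $|\I|\le|\X_x|+|A^0|$, with strict inequality if some $u\in A$ has $d_\X(u)\ge2$. But $\X_x\cup A^0$ is a clique, so equality holds. Hence $d_\X(u)\le1$ for all $u\in A$, and $|\I|\le|\X_x|+Y_0(x)$.
\end{proof}

\section{Main point}\label{Main}

We now fix $x$ and prove Lemmas~\ref{small} and \ref{large}.

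\head{Prospectus.}
In the first phase we show that passing from $\Sigma$ to $\Sigma[\X]$ costs only an additive $o(1)$ in the eigenvalue bounds of Proposition~\ref{spec}. Together with some care over vertices of low degree, this proves Lemma~\ref{small}.

For large sets such an error is much too big, since the spectral gap of $\Sigma$ is of order $\gamma$, which can be as small as $1/k$. On functions orthogonal to all polynomials of degree at most $k/100$, however, the gap is a constant, so there the error is harmless. The polynomials of degree at most $k/100$ form a space of dimension at most $e^{k/10}$, and $\X$ is large enough to sample such a space with exponential accuracy. In the second phase we split the indicator of $A\cup N_\X(A)$ into two parts of these kinds and show that they hardly interact.

\head{First phase.}
Call two vertices $v,v'$ on the same side \emph{close} if $d(v,v')>d(v)/\log k$. In particular each vertex is close to itself.

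\begin{lemma}\label{crowd}
Fix $\zeta>0$. With probability $1-e^{-\omega(k)}$, the following hold for all $v\in\K$.

\smallskip\noindent
{\rm(a)} If $pD\le k^2$, then at most $\log^2k$ members of $\X$ are close to $v$.

\smallskip\noindent
{\rm(b)} If $S\sub\X$ lies on the same side as $v$ and $|S|\le2k$, then $\sum_{v'\in S}d_\X(v,v')\le\zeta\kappa(pD)^2$.
\end{lemma}

\begin{proof}
Union bounds over vertices, or pairs of vertices, cost only a factor $e^{O(k)}$.

(a) If $\theta\le1/\log k$, then by \eqref{codeg} only $v$ is close to $v$. Otherwise $r\ge k/\log k$, so $p\le k^22^{-k/\log k}$ by \eqref{sizes}. By \eqref{few}, the probability that (a) fails at $v$ is then at most $(e^{O(\log^2k)}p)^{\log^2k}=e^{-\Omega(k\log k)}$.

(b) By \eqref{pD} we may fix $\zeta'>0$ with $2k\zeta'\le\zeta pD/2$. The third Chernoff bound and \eqref{pD} show that, with probability $1-e^{-\omega(k)}$, we have $d_\X(v)\le pd(v)\log k$ for all $v$, and $d_\X(v,v')\le\zeta'pd(v)$ for all pairs that are not close. The members of $S$ not close to $v$ then contribute at most $\zeta\kappa(pD)^2/2$. Each of the others contributes at most $\kappa pD\log k$. Their number is $o(pD/\log k)$: this follows from (a) if $pD\le k^2$, and from $|S|\le 2k$ otherwise.
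\end{proof}

\begin{lemma}\label{op}
Fix $\eps>0$. With probability at least $1-e^{-k}$, every function $f$ supported on $U$ and every $j\ge0$ satisfy
\[
\|P(wf)\|_w^2\le\|\Pi_j(wf)\|^2+(\kappa^{-2j-2}+\eps)\|f\|_w^2 .
\]
\end{lemma}

\begin{proof}
Regarding $w$ and $\xi$ as multiplication operators, consider the self-adjoint operators
\[
T_1=\sqrt w\,P\xi P\sqrt w\quad\text{on functions on }U,\qquad
T_2=P\xi P\quad\text{on functions on }W.
\]
We first show that, with the stated probability, both have norm at most $\eps/2$. We use the trace method, as in \cite{FK}.

Let $\ell=2k$. Summing over closed walks $v_0,u_1,v_1,\dots,u_\ell,v_\ell=v_0$ of $\Sigma$ with $u_i\in U$ and $v_i\in W$, we have
\[
\tr T_1^\ell=(\kappa D^2)^{-\ell}\sum\prod_{i=1}^\ell w(u_i)\xi(v_i),\qquad
\tr T_2^\ell=(\kappa D^2)^{-\ell}\sum\prod_{i=1}^\ell\xi(u_i).
\]
Let $M_W$ be $(\kappa p^2D^2)^{-\ell}$ times the number of these walks that lie in $\X$ and visit at most $\ell/2$ distinct vertices of $W$, and define $M_U$ similarly. We have $\EE\xi(v)=0$, and for every integer $a\ge1$, both $|\EE\xi(v)^a|$ and $1$ are at most $p^{1-a}=\EE w(v)^a$. Hence
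\[
\EE\tr T_1^\ell\le\EE M_W,\qquad \EE\tr T_2^\ell\le\EE M_U.
\]
We bound $\EE M_W$; the argument for $M_U$ is the same.

Let $\Lambda=\max\{1,\max_vd_\X(v)/(pd(v))\}$. A binomial variable with mean $\mu$ has $a$th moment at most $(\mu+a)^a$, so \eqref{sizes} and \eqref{pD} give $\EE\Lambda^{4\ell}\le e^{O(k)}$. Given $v_{i-1}$, there are at most $\Lambda^2\kappa(pD)^2$ choices for $(u_i,v_i)$ in $\X$. Thus we always have $M_W\le|\K|\Lambda^{2\ell}$.

In a walk counted by $M_W$, at least $\ell/2$ indices $i$ satisfy $v_i\in\{v_0,\dots,v_{i-1}\}$. If Lemma~\ref{crowd}(b) holds with $\zeta<1$, then at each such index there are at most $\zeta\kappa(pD)^2$ choices for $(u_i,v_i)$. Specifying these indices first, we get $M_W\le|\K|2^\ell\Lambda^{2\ell}\zeta^{\ell/2}$. Using Cauchy--Schwarz on the event that Lemma~\ref{crowd}(b) fails, we conclude that
\[
\EE M_W\le e^{O(k)}\zeta^k+e^{-\omega(k)},
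\]
where the constant in $O(k)$ does not depend on $\zeta$. Since $\|T_i\|^\ell\le\tr T_i^\ell$, the norm bounds follow from Markov's inequality once $\zeta$ is small enough.

Assume these bounds. For $f$ supported on $U$,
\[
\|P(wf)\|_w^2=\|P(wf)\|^2+\ip{\sqrt wf}{T_1\sqrt wf}\le\|P(wf)\|^2+\tfrac\eps2\|f\|_w^2 .
\]
Put $z=P(I-\Pi_j)(wf)$. By Proposition~\ref{spec}, $z$ and $Pz$ are orthogonal to $F_j$, and $\|P(wf)\|^2\le\|\Pi_j(wf)\|^2+\|z\|^2$. Moreover
\[
\|z\|^2=\ip{wf}{Pz}\le\|f\|_w\|Pz\|_w,\qquad
\|Pz\|_w^2=\|Pz\|^2+\ip z{T_2z}\le(\kappa^{-2j-2}+\tfrac\eps2)\|z\|^2 .
\]
So $\|z\|^2\le(\kappa^{-2j-2}+\eps/2)\|f\|_w^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{small}]
Fix $\eps>0$, small in terms of $\eta$ and the bound on $\kappa$, and put $s=\sqrt k$. Call $u\in\X\cap U$ \emph{low} if $d_\X(u)<(1-\eps)pD$. As is usual in hitting time arguments for matchings (see \cite{Bol}), we first show that vertices of small degree are spread out. Namely, with probability $1-e^{-\Omega(k)}$:

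\medskip\noindent
(P1) no two distinct vertices $u,u'\in\X\cap U$ with $d_\X(u),d_\X(u')\le2s$ are joined by a path of length at most $4$ in $\Sigma[\X]$;

\smallskip\noindent
(P2) each vertex of $W$ has $O(\log^2k)$ low neighbors.

\medskip
If $pD>k^2$, then by Chernoff's bound there are no low vertices at all with the required probability, and both statements hold. So assume $pD\le k^2$.

For (P1), fix a path of length $2$ or $4$ in $\Sigma$ with ends $u,u'\in U$. By \eqref{codeg}, the number of vertices of $N(u)\cup N(u')$ off the path is between $(2-\theta)D-2$ and $2D$. The probability that at most $4s$ of them lie in $\X$ is at most
\[
\sum_{i\le4s}(2pD)^i(1-p)^{(2-\theta)D-2-4s}\le e^{o(k)}(1-p)^{(1+\Omega(1))D}.
\]
This event is independent of the presence of the path in $\X$, and the expected number of such paths in $\X$ is at most $p|U|k^{O(1)}$. So by \eqref{hyp} and \eqref{pD}, (P1) fails with probability at most $\lambda_0e^{o(k)}(1-p)^{\Omega(D)}\le e^{-\Omega(k)}$.

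For (P2), let $b$ be a large fixed integer and assume Lemma~\ref{crowd}(a). A vertex with more than $b\log^2k$ low neighbors has $b$ of them no two of which are close. In any such $b$-tuple, each member has at least $(1-b/\log k)D$ neighbors in $\Sigma$ that it shares with no other member. These private neighborhoods meet $\X$ independently. So the expected number of vertices of $W$ having such a $b$-tuple of low neighbors is at most
\[
|W|\big(\kappa pD\,e^{-\eps^2pD/3}\big)^b,
\]
which is less than $e^{-k}$ for large $b$, by \eqref{pD}.

\medskip
Now assume (P1), (P2) and the conclusion of Lemma~\ref{op}, and let $A$ satisfy \eqref{smallhyp}. Put
\[
T=\{u\in A:d_\X(u)\le s\},\qquad A'=A\sm T,\qquad B'=N_\X(A)\sm N_\X(T).
\]
By (P1) the sets $N_\X(u)$, $u\in T$, are disjoint, so
\[
|N_\X(A)|-|A|=|B'|-|A'|+\sum_{u\in T}(d_\X(u)-1).
\]
It is therefore enough to show that $|B'|>|A'|$ whenever $A'\ne\emptyset$. Suppose instead that $A'\neq\emptyset$ and $|B'|\le|A'|$.

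By (P1), each $u\in A'$ has a common neighbor in $\X$ with at most one member of $T$, and with none if $d_\X(u)\le2s$. So $u$ has at least $\max\{s,d_\X(u)-s\}$ neighbors in $B'$. By (P2), the number of low members of $A'$ is then $O(|B'|\log^2k/s)=o(|A'|)$. Hence at least $(1-2\eps)pD|A'|$ edges join $A'$ to $B'$. With $f=\one_{A'}$ and $\alpha'=\alpha(A')$, this gives
\[
(1-2\eps)\alpha'\le\ip{w\one_{B'}}{P(wf)}\le\sqrt{\kappa\alpha'}\,\|P(wf)\|_w .
\]
On the other hand, Lemma~\ref{op}, Proposition~\ref{spec} and \eqref{smallhyp} give
\[
\|P(wf)\|_w^2\le\tbinom mj(\alpha')^2+(\kappa^{-2j-2}+\eps)\alpha'\le\Big(\frac{1-\eta}\kappa+\eps\Big)\alpha'.
\]
Thus $(1-2\eps)^2\le1-\eta+\kappa\eps$, which is false for small $\eps$.
\end{proof}

\head{Second phase.}
For the rest of this section $r=o(k)$. Then $\gamma=o(1)$, both $D$ and $1/p$ are $e^{o(k)}$, and $|W|\ge4^ke^{-o(k)}$. Set
\[
\eps=10^{-4},\qquad J=\lfloor k/100\rfloor,\qquad F=F_J .
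\]
Since $m\le3k$ and $\kappa\ge1+1/k$,
\begin{equation}\label{J}
\dim F\le2\tbinom mJ\le e^{k/10},\qquad \kappa^{-2J-2}\le e^{-1/50}+o(1)<0.981 .
\end{equation}

We work with the Dirichlet forms of $\Sigma$ and $\Sigma[\X]$. Writing $\operatorname{av}_{uv}$ for the average over the edges of $\Sigma$, with $u\in U$ and $v\in W$, these are
\begin{align*}
\En(f,g)&=\operatorname{av}_{uv}\,(f(u)-f(v))(g(u)-g(v)),\\
\En_\X(f,g)&=\operatorname{av}_{uv}\,w(u)w(v)(f(u)-f(v))(g(u)-g(v)).
\end{align*}
We abbreviate $\En(f,f)$ to $\En(f)$, and similarly for $\En_\X$. Define
\[
Rg(v)=\frac1{d(v)}\sum_{v'\in N(v)}\xi(v')(g(v)-g(v'))\qquad(v\in\K).
\]
Collecting the coefficient of each value of $f$ gives
\begin{equation}\label{parts}
\En(f,g)=\ip f{(I-P)g},\qquad \En_\X(f,g)=\ip{wf}{(I-P)g+Rg}.
\end{equation}

Let $Z=\{v\in\K:|P\xi(v)|>\eps\}$. Since $P\xi(v)=d_\X(v)/(pd(v))-1$, this is the set of vertices of atypical degree. Finally, let
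\[
\T=\{\one_{\{g\ge1/2\}}:g\in F\}.
\]
This class contains the constant $1$. It has VC-dimension at most $\dim F$, so by the Sauer--Shelah lemma (see \cite[Chapter 10]{Mat}), $|\T|\le\exp[O(ke^{k/10})]$.

\begin{lemma}\label{sample}
There is a fixed $\delta>0$ such that, with $\tau=e^{-2\delta k}$, the following hold with probability at least $1-e^{-k}$ for all $g,g'\in F$ and $t\in\T$:

\medskip\noindent
{\rm(S1)} $|\ip{wt}{gg'}-\ip t{gg'}|\le\tau\|g\|\|g'\|$;

\smallskip\noindent
{\rm(S2)} $|\ip{wtP\xi}{gg'}|\le\tau\|g\|\|g'\|$;

\smallskip\noindent
{\rm(S3)} $\ip{w\one_Z}{g^2}\le\tau\|g\|^2$;

\smallskip\noindent
{\rm(S4)} $|\En_\X(g)-\En(g)|\le\tau\|g\|^2$;

\smallskip\noindent
{\rm(S5)} $\|Rg\|_w^2\le\frac2{pD}\En(g)+\tau\|g\|^2$.
\end{lemma}

\begin{proof}
Consider the random bilinear forms
\[
\ip{wt}{gg'},\quad \ip{wtP\xi}{gg'},\quad \ip{w\one_Z}{gg'},\quad \En_\X(g,g'),\quad \ip{w}{Rg\cdot Rg'}\qquad(t\in\T).
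\]
Each is a sum over $v\in\K$ of terms that depend only on $\X\cap(\{v\}\cup N(v))$ and have absolute value $O(p^{-3}\|g\|_\infty\|g'\|_\infty/|W|)$. Let $g,g'$ belong to a fixed orthonormal basis of $F$. By Proposition~\ref{spec} and \eqref{J}, adding a member to $\X$ or deleting one changes each form by at most $e^{k/10+o(k)}/|W|$. By the bounded differences inequality, the probability of a deviation from the mean by more than $e^{-k/5}$ is at most
\[
2\exp\big[-|W|e^{-3k/5-o(k)}\big]\le\exp[-e^{k/2}].
\]
This allows a union bound over $\T$ and over pairs of basis vectors. Expanding in the basis costs a factor $\dim F$. So with the required probability, each form is within $e^{-k/10}\|g\|\|g'\|$ of its mean for all $g,g'\in F$.

It remains to compute the means, using that $w(v)$ is independent of $\X\cap N(v)$. Those of the first, second and fourth forms are $\ip t{gg'}$, $0$ and $\En(g,g')$. For $g=g'$, the third has mean at most $2e^{-\eps^2pD/3}\|g\|^2\le e^{-\Omega(k)}\|g\|^2$. For the fifth,
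\[
\EE\big[w(v)Rg(v)^2\big]=\frac{1-p}{p\,d(v)^2}\sum_{v'\in N(v)}(g(v)-g(v'))^2,
\]
whence $\EE\|Rg\|_w^2\le2\En(g)/(pD)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{large}]
Take $\delta$ from Lemma~\ref{sample}, and assume the conclusions of that lemma and of Lemma~\ref{op}. The rest of the argument is deterministic. Given $A$ as in the statement, put
\[
B=N_\X(A),\qquad f=\one_{A\cup B},\qquad \alpha=\alpha(A),\qquad \beta=\|\one_B\|_w^2\le(1+\gamma)\alpha .
\]
Since $\alpha\ge e^{-\delta k}$ and $\gamma\ge1/k$, errors of size $O(\tau/p)$ are $o(\gamma\alpha)$. Note also that
\begin{equation}\label{mono}
f(u)\le f(v)\quad\text{for every edge $uv$ of $\Sigma[\X]$ with }u\in U,\ v\in W.
\end{equation}

By (S1), $\|\cdot\|_w$ is a norm on $F$, and it agrees there with $\|\cdot\|$ up to a factor $1+O(\tau)$. Let $g$ be the orthogonal projection of $f$ on $F$ with respect to $\|\cdot\|_w$, and let $h=f-g$. Then
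\begin{equation}\label{orth}
\Pi_J(wh)=0,\qquad \|g\|_w^2+\|h\|_w^2=\alpha+\beta,\qquad \|g\|=O(1).
\end{equation}
We estimate $\En_\X(f)$ from both sides and then identify $f$.

\medskip\noindent
\emph{Lower bound.} Write $h_U=h\one_U$ and $h_W=h\one_W$. Then
\[
\En_\X(h)=\ip{wh^2}{Pw}-2\ip{P(wh_U)}{wh_W}.
\]
Off $Z$ we have $Pw\ge1-\eps$. Since $h^2\le2+2g^2$, (S3) shows that the first term is at least $(1-\eps)\|h\|_w^2-O(\tau)$. As $\Pi_J$ acts on the two sides separately, $\Pi_J(wh_U)=0$. So by Lemma~\ref{op} and \eqref{J},
\[
2\ip{P(wh_U)}{wh_W}\le2\sqrt{0.981+\eps}\,\|h_U\|_w\|h_W\|_w\le0.9906\,\|h\|_w^2 .
\]
Thus $\En_\X(h)\ge0.009\|h\|_w^2-O(\tau)$.

Next, $(I-P)g\in F$, so \eqref{parts} and \eqref{orth} give $\En_\X(h,g)=\ip{wh}{Rg}$. By (S5) and \eqref{pD},
\[
2|\En_\X(h,g)|\le0.001\|h\|_w^2+1000\|Rg\|_w^2\le0.001\|h\|_w^2+O(1/k)\En(g)+O(\tau).
\]
Expanding $\En_\X(g+h)$ and using (S4), we obtain
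\begin{equation}\label{lower}
\En_\X(f)\ge(1-o(1))\En(g)+0.008\|h\|_w^2-O(\tau).
\end{equation}

\medskip\noindent
\emph{Upper bound.} Let $\sigma=\one_W-\one_U\in F$. By \eqref{mono}, $(f(u)-f(v))^2=f(v)-f(u)$ on the edges of $\Sigma[\X]$, so
\[
\En_\X(f)=\ip{wf\sigma}{Pw}=\beta-\alpha+\ip{wf\sigma}{P\xi}.
\]
The last term records the fluctuations of the degrees. To bound it, round $g$ to $t=\one_{\{g\ge1/2\}}\in\T$. Since $f$ takes only the values $0$ and $1$, we have $|f-t|\le4h^2$ pointwise. By (S2), $|\ip{wt\sigma}{P\xi}|=O(\tau)$. Also $|P\xi|$ is at most $\eps$ off $Z$ and at most $1/p$ on $Z$. Using (S3), we find
\begin{equation}\label{upper}
\En_\X(f)\le\beta-\alpha+4\eps\|h\|_w^2+O(\tau/p).
\end{equation}
Together, \eqref{lower} and \eqref{upper} give the key inequality
\begin{equation}\label{key}
(1-o(1))\En(g)+0.007\|h\|_w^2\le\beta-\alpha+o(\gamma\alpha)\le(1+o(1))\gamma\alpha .
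\end{equation}

\medskip\noindent
\emph{Identifying $f$.} The left side of \eqref{key} is nonnegative, so $\beta=(1+o(1))\alpha$. Also $\|h\|_w^2=o(\alpha)$. Write $g=g_0+g_1+g_2$, with $g_0\in V_0$, $g_1\in V_1$ and $g_2\perp F_1$. By \eqref{orth} and (S1),
\[
\|g\|^2=(2+o(1))\alpha,\qquad \ip g{\one_U}=\alpha+O(\tau),\qquad \ip g{\one_W}=\beta+O(\tau).
\]
Hence $\|g_1\|^2+\|g_2\|^2=2\alpha(1-\alpha)+o(\alpha)$. By Proposition~\ref{spec},
\[
\En(g)\ge(1-\kappa^{-1})\|g_1\|^2+(1-\kappa^{-2})\|g_2\|^2\ge(1-o(1))\gamma\big(\|g_1\|^2+2\|g_2\|^2\big).
\]
Comparison with \eqref{key} yields $2\alpha(1-\alpha)+\|g_2\|^2\le(1+o(1))\alpha$. Since $\alpha\le1/2+o(1)$, this forces
\[
\alpha=1/2+o(1)\quad\text{and}\quad\|g_2\|=o(1).
\]

Pointwise $|g-t|\le|h|$, so $\|g-t\|_w=o(1)$. Applying (S1) to each term of $(g-t)^2=g^2-2tg+t$ gives $\|g-t\|=o(1)$. Thus on $U$ the Boolean function $t$ has mean $1/2+o(1)$ and is at distance $o(1)$ from $g_0+g_1$. For $y\ne x$ let $\varphi_y\in F_1$ be the indicator of $\K_x\triangle\K_y$; it equals $\one_{\{y\in u\}}$ on $U$ and $\one_{\{y\notin v\}}$ on $W$. By Theorem~\ref{FKN} there are $y$ and $\psi\in\{\varphi_y,1-\varphi_y\}$ with $\|(g-\psi)\one_U\|=o(1)$.

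Every edge $uv$ of $\Sigma$ has $\varphi_y(u)\le\varphi_y(v)$, with strict inequality exactly when $y\notin u\cup v$. Such edges make up a fraction $r/m$ of all edges, and a fraction at most $r/k$ of the edges at any one vertex. So
\begin{equation}\label{psi}
\En(\psi)=r/m=\Theta(\gamma),\qquad \|(I-P)\psi\|_\infty\le\gamma .
\end{equation}
The triangle inequality for functions on edges, with \eqref{key} and \eqref{psi}, now gives
\[
\|(g-\psi)\one_W\|\le\|(g-\psi)\one_U\|+\En(g)^{1/2}+\En(\psi)^{1/2}=o(1).
\]
Since $g-\psi\in F$, it follows that $\|g-\psi\|_w=o(1)$, and therefore $\|f-\psi\|_w=o(1)$. If $\psi=\varphi_y$, this is the conclusion of the lemma.

Suppose finally that $\psi=1-\varphi_y$. Then $\psi(u)\ge\psi(v)$ on every edge, so $\En_\X(f,\psi)\le0$ by \eqref{mono}. On the other hand, (S5), \eqref{pD} and \eqref{psi} give $\|R\psi\|_w^2=O(\gamma/k)=O(\gamma^2)$ and $\|(I-P)\psi\|_w=O(\gamma)$. So by \eqref{parts} and (S4),
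\[
\En_\X(f,\psi)=\En_\X(\psi)+\ip{w(f-\psi)}{(I-P)\psi+R\psi}\ge r/m-o(\gamma)>0,
\]
a contradiction.
\end{proof}

\section{The window}\label{Window}

\begin{proof}[Proof of Theorem~\ref{MT}]
If $p<1/D$, then $\lambda_0\ge p|U|/4\to\infty$. So \eqref{hyp} holds whenever $\lambda_0=O(1)$. In particular, if $n\lambda_1\to0$, then w.h.p.\ $Y_1(x)=0$ for every $x$, and all assertions follow from Theorem~\ref{structure}.

We may therefore assume $\lambda_1=\Omega(1/n)$. As $|U|=e^{O(k)}$, this implies $pD=O(k)$. It also implies $p\le3/4+o(1)$: for $r=1$ because $|U|\le4^k$ and $D=k$, and for $r\ge2$ because $D\ge k^2/2$.

Let $x^*$ be the least $x$ maximizing $|\X_x|$. Let $\mathcal G$ be the event that any two of the numbers $|\X_x|$ differ by more than $3n^2$. For $x\ne y$, $|\X_x|-|\X_y|$ is the difference of two independent $\Bin(\binom{n-2}{k-1},p)$ variables. These have variance $\Omega(n^{12})$, so the difference takes any given value with probability $O(n^{-6})$. Hence
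\begin{equation}\label{gap}
\PP(\mathcal G)=1-O(n^{-2}).
\end{equation}

Let $\mathcal Q_0$ and $\mathcal Q_1$ be the events that $\X$ satisfies weak EKR and EKR respectively. Fix $i\in\{0,1\}$, write $\lambda=\lambda_i$ and $Y=Y_i$, and assume that $\lambda$ tends to a limit in $[0,\infty]$.

If $\mathcal G$ holds and $Y(x^*)>0$, then $\mathcal Q_i$ fails. Indeed, inserting a set counted by $Y(x^*)$ into $\X_{x^*}$, and deleting its neighbor if it has one, gives a clique other than $\X_{x^*}$ of size at least $|\X_{x^*}|+1-i$.

Conversely, suppose $\lambda=O(1)$. By Markov's inequality, w.h.p.\ $Y_0(x)\le n^2$ for all $x$. If also $\mathcal G$ holds, then the $x$ in Theorem~\ref{structure} must be $x^*$. So w.h.p.\ $Y(x^*)=0$ implies $\mathcal Q_i$. All assertions of the theorem will therefore follow from
\begin{equation}\label{poisson}
\PP(Y(x^*)=0)=e^{-\lambda}+o(1).
\end{equation}

To prove \eqref{poisson}, we first show that for fixed $j\ge1$ and any given $x$,
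\begin{equation}\label{moments}
\EE(Y(x))_j=\lambda^j+o(1+\lambda^j).
\end{equation}
For a $j$-tuple $\mathbf u$ of distinct members of $U$, let $E_{\mathbf u}$ be the event that all of them are counted by $Y(x)$. Put $q=\PP(\Bin(D,p)\le i)$, so that $\lambda=|U|pq$. Join two entries $u,u'$ of $\mathbf u$ if $d(u,u')>k^{-3}D$.

Suppose no two entries are joined; by \eqref{few} this is so for $(1-o(1))|U|^j$ tuples. Then only $O(k^{-3}D)$ vertices are adjacent to more than one entry, and these all lie outside $\X$ with probability $(1-p)^{O(k^{-3}D)}=1-o(1)$. If an entry has $D'$ private neighbors, then the probability that at most $i$ of them lie in $\X$ is between $q$ and $q(1-p)^{D'-D}=(1+o(1))q$. So $\PP(E_{\mathbf u})=(1+o(1))(pq)^j$, and these tuples contribute $(1+o(1))\lambda^j$.

By \eqref{few}, at most $|U|^{j'}e^{O(\log^2k)}$ tuples have $j'<j$ components. For such a tuple, choose a representative of each component and one further entry $u'$. The preceding estimate applies to the representatives. By \eqref{codeg}, $u'$ has at least $(1-\theta-jk^{-3})D=\Omega(D)$ neighbors adjacent to no representative. So these tuples contribute at most
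\[
\lambda^{j'}e^{O(\log^2k)}\,p\,e^{-\Omega(pD)}.
\]
This is $o(\lambda^{j'})$ if $pD\ge\sqrt k$ or $p\le e^{-\sqrt k}$. In the remaining case $\lambda\ge|U|e^{-O(\sqrt k)}=e^{\Omega(k)}$, and the contribution is $o(\lambda^j)$. This proves \eqref{moments}.

Next we replace $x$ by $x^*$. The event $E_{\mathbf u}$ depends only on $\X\cap S$, where $S$ consists of the entries of $\mathbf u$ and their neighbors. Let $\X'$ have the law of $\X$ conditioned on $E_{\mathbf u}$, coupled to agree with $\X$ outside $S$. Then $|\X'\cap S|\le2j$. Since $p|S|=O(k)$, we have $|\X\cap S|\le n^2$ with probability $1-o(1/n)$. When this holds and $\X$ satisfies $\mathcal G$, the largest stars of $\X$ and $\X'$ have the same center. By \eqref{gap} and symmetry,
\[
\PP(x^*=x\mid E_{\mathbf u})=(1+o(1))/n,
\]
uniformly in $x$ and $\mathbf u$. Multiplying by $\PP(E_{\mathbf u})$ and summing over $x$ and $\mathbf u$ shows that \eqref{moments} also holds for $Y(x^*)$. Now \eqref{poisson} follows by the method of moments \cite[Chapter 6]{JLR} if $\lambda=O(1)$, and by Chebyshev's inequality if $\lambda\to\infty$.
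\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C1} and \ref{C2}]
If $n=2k+1$, then $D=k$ and $|U|\sim4^k/\sqrt{\pi k}$. So $\lambda_1\to0$ for fixed $p>3/4$, and $\lambda_0\to\infty$ for fixed $p\in(0,3/4)$. For $p=\frac34+\frac s{4k}$ with $s=O(\log k)$ we have $(1-p)^k\sim4^{-k}e^{-s}$, whence
\[
\lambda_0\sim\frac{3e^{-s}}{4\sqrt{\pi k}},\qquad \lambda_1\sim\frac{9\sqrt k\,e^{-s}}{4\sqrt\pi}.
\]
Taking $s=0$ and $s=(\log k+c)/2$ gives the rest of Corollary~\ref{C1}.

If $n\ge2k+2$, then $p_0D=\log(|U|/D)=\Theta(k)$ and $p_0=o(1)$. For $p\ge(1+\eps)p_0$,
\[
\lambda_1\le(|U|/D)\,pD(1+pD)e^{1-pD}\to0 .
\]
For $1/D\le p\le(1-\eps)p_0$ we have $\lambda_0\ge(|U|/D)e^{-(1+o(1))pD}\to\infty$, and we saw above that $\lambda_0\to\infty$ also when $n^{12}/\binom nk\le p<1/D$. Finally, for $n=2k+2$ we have $D=\binom{k+1}2$ and $\log(|U|/D)\sim k\log4$.
\end{proof}

\begin{thebibliography}{99}

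\bibitem{BBM} J. Balogh, T. Bohman and D. Mubayi, Erd\H{o}s--Ko--Rado in random hypergraphs, \emph{Combin. Probab. Comput.} 18 (2009).

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, \emph{J. Combin. Theory Ser. A} 132 (2015).

\bibitem{BK} J. Balogh and R. A. Krueger, A sharp threshold for a random version of Sperner's theorem, \emph{Random Structures Algorithms} 66 (2025).

\bibitem{BKL} J. Balogh, R. A. Krueger and H. Luo, Sharp threshold for the Erd\H{o}s--Ko--Rado theorem, \emph{Random Structures Algorithms} 62 (2023).

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{BNR} B. Bollob\'as, B. Narayanan and A. Raigorodskii, On the stability of the Erd\H{o}s--Ko--Rado theorem, \emph{J. Combin. Theory Ser. A} 137 (2016).

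\bibitem{CG} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016).

\bibitem{DT} S. Das and T. Tran, Removal and stability for Erd\H{o}s--Ko--Rado, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{DK} P. Devlin and J. Kahn, On ``stability'' in the Erd\H{o}s--Ko--Rado theorem, \emph{SIAM J. Discrete Math.} 30 (2016).

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961).

\bibitem{Filmus} Y. Filmus, Friedgut--Kalai--Naor theorem for slices of the Boolean cube, \emph{Chicago J. Theoret. Comput. Sci.} (2016); arXiv:1410.7834.

\bibitem{Friedgut} E. Friedgut, On the measure of intersecting families, uniqueness and stability, \emph{Combinatorica} 28 (2008).

\bibitem{FK} Z. F\"uredi and J. Koml\'os, The eigenvalues of random symmetric matrices, \emph{Combinatorica} 1 (1981).

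\bibitem{GHO} M. M. Gauy, H. H\`an and I. C. Oliveira, Erd\H{o}s--Ko--Rado for random hypergraphs: asymptotics and stability, \emph{Combin. Probab. Comput.} 26 (2017); arXiv:1409.3634.

\bibitem{HK1} A. Hamm and J. Kahn, On Erd\H{o}s--Ko--Rado for random hypergraphs I, \emph{Combin. Probab. Comput.} 28 (2019); arXiv:1412.5085.

\bibitem{HK2} A. Hamm and J. Kahn, On Erd\H{o}s--Ko--Rado for random hypergraphs II, \emph{Combin. Probab. Comput.} 28 (2019); arXiv:1406.5793.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Lovasz} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979).

\bibitem{Mat} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Springer, 2002.

\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989.

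\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015).

\bibitem{Schacht} M. Schacht, Extremal results for random discrete structures, \emph{Ann. of Math.} 184 (2016).

\bibitem{Y1} J. Yang, Expansion between middle layers, maximum antichains, and largest families without long chains in the random Boolean lattice, arXiv:2612.01781.

\bibitem{Y2} J. Yang, Hitting times for the Erd\H{o}s--Ko--Rado theorem, arXiv:2612.01800.

\end{thebibliography}

\end{document}
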